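# A short proof of Zagier's conjecture on L(E,2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharov and Levin proved that, for a modular elliptic curve $E/\mathbb Q$, the number $L(E,2)/\pi$ is a rational multiple of the elliptic dilogarithm of a divisor satisfying Zagier's conditions. They deduced this from theorems of Bloch and Beilinson by constructing an elliptic motivic complex. We deduce it from the same two theorems by two short computations. We also give short proofs of their converse theorem and of their exact sequence for $K_2(E)$. We obtain that sequence integrally, rather than modulo 2-torsion.

## 1. Introduction

### Statements

Let $E/\mathbb Q$ be an elliptic curve and $J=E(\overline{\mathbb Q})$. Fix $\overline{\mathbb Q}\subset\mathbb C$ and an isomorphism $E(\mathbb C)\cong\mathbb C/(\mathbb Z+\mathbb Z\tau)$ compatible with complex conjugation. Let $u$ be the coordinate on $\mathbb C$, and put $z=e^{2\pi iu}$ and $q=e^{2\pi i\tau}$. With $D$ the Bloch–Wigner function, the elliptic dilogarithm is the odd function
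$$D_E(z)=\sum_{n\in\mathbb Z}D(q^nz),$$
extended linearly to divisors.

For a place $v$ of $\overline{\mathbb Q}$, write $v(c)=-\log|c|_v$ and let $\lambda_v$ be the canonical local height [Si, VI.1.1]. For a prime $p$ of split multiplicative reduction, embed $\overline{\mathbb Q}$ in $\overline{\mathbb Q}_p$. The Tate uniformization $E(\overline{\mathbb Q}_p)=\overline{\mathbb Q}_p^{\,*}/q_p^{\mathbb Z}$ gives a homomorphism
$$s_p:J\to\mathbb R/\mathbb Z,\qquad z\mapsto v(z)/v(q_p).$$
Let $\mathbf B_n$ be the periodic Bernoulli functions. Consider three conditions on a divisor $P=\sum n_a[a]$:

* **(a)** $\sum n_a\,a^3=0$ in $\operatorname{Sym}^3J$.
* **(b)** $\sum_{a\neq0} n_a\,\lambda_v(a)\otimes a=0$ in $\mathbb R\otimes J$, for every place $v$.
* **(c)** $\sum n_a\,\mathbf B_3(s_p(a))=0$, for every prime $p$ of split multiplicative reduction.

These are the conditions of [GL]. To compare (c), note that a point reducing to the $\nu$-th component of an $n$-gon has $s_p=\nu/n$.

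The main theorem is the following.

**Theorem A** ([GL, Theorem 1.1]). *If $E$ is modular, there is a $\mathbb Q$-rational divisor $P$ satisfying* (a), (b), (c) *such that $L(E,2)\in\mathbb Q^*\cdot\pi D_E(P)$.*

Every $E/\mathbb Q$ is modular, by Wiles, Taylor–Wiles and Breuil–Conrad–Diamond–Taylor.

We also prove the two companion theorems. The regulator is normalized in §2.

**Theorem B** ([GL, Theorem 1.2]).

1. *For every $\gamma\in K_2(E)$ there is a $\mathbb Q$-rational divisor $P$ satisfying* (a), (b) *with $D_E(P)=\operatorname{reg}\gamma$.*
2. *For every $\mathbb Q$-rational divisor $P$ satisfying* (a), (b) *there is $\gamma\in K_2(E)\otimes\mathbb Q$ with $\operatorname{reg}\gamma=D_E(P)$.*

For the last statement, let $E$ be an elliptic curve over any algebraically closed field $k$, and put $J=E(k)$ and $F=k(E)$. Divisors form the group ring $R=\mathbb Z[J]$. It has augmentation ideal $I$ and an involution $\overline{[a]}=[-a]$. Since $I/I^2=J$, Abel's theorem identifies $I^2$ with the group $F^*/k^*$ of principal divisors. So Bloch's map
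$$\beta:F^*\otimes F^*\to I^4,\qquad f\otimes g\mapsto(f)\cdot\overline{(g)}$$
is surjective. Let $C\subset K_2(F)$ be the subgroup generated by the symbols $\{c,f\}$ with $c\in k^*$, and put
$$M=K_2(F)/C,\qquad B_3^*(E)=I^4/\langle\beta(f\otimes(1-f))\rangle .$$

**Theorem C** ([GL, Theorem 1.5], there modulo 2-torsion). *The map $\beta$ induces an isomorphism $M\cong B_3^*(E)$, and there is an exact sequence*
$$0\to\operatorname{Tor}(k^*,J)\to\frac{H^0(E,\mathcal K_2)}{K_2(k)}\to B_3^*(E)\to k^*\otimes J\to\ker\bigl(H^1(E,\mathcal K_2)\to k^*\bigr)\to0 .$$

### Previous work

Bloch [Bl] expressed the regulator through $D_E$ and treated curves with complex multiplication. Beilinson [Be] related the regulator to $L$-values of modular curves, and the integrality of his classes is proved in [SS1]. Conditions (a) and (b) were found by Zagier. Condition (c) comes from Bloch–Grayson [BG] and Schappacher–Scholl [SS2].

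Theorems A and B, and Theorem C modulo 2-torsion, are due to Goncharov and Levin [GL]. Wildeshaus [W] and Rolshausen–Schappacher [RS] give other constructions of $K$-theory classes from divisors. Brunault [Br] extends the $L$-value formula to abelian base change, relying on [GL] for (a)–(c). Bolbachan [Bo] reduces the set of relations needed in the elliptic Bloch group. The only earlier complete proofs of Theorem A and of the exact sequence that I know are those of [GL].

### What is new

1. **Theorems A and B need no motivic complex.** In [GL] a group $B_2(E)$ is built from Deligne pairings and compared with heights through biextensions. Its distribution relations are proved by degeneration on a modular curve. None of this is used here. Condition (b) follows from the defining property of Néron functions. Condition (c) is proved directly, without the boundary formula of [SS2].

2. **Theorem C follows from a sign.** The involution of $E$ acts by $-1$ on $M$, and by $+1$ on the relations that must be shown to vanish in $M$. Lemmas 2–4 below replace [GL, 3.9–3.18] and also remove the 2-torsion proviso.

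Two ideas are retained from [GL]: the bilinear expansion in Lemma 1, which they perform inside $B_2(E)$, and the transfer to $\mathbb P^1$ in Lemma 2. No result of [GL] is used in the proofs. The proof of the main theorem is complete at the end of §3.

## 2. Inputs

### The theorems of Bloch and Beilinson

As in [GL], we use the following two theorems. Neither mentions conditions (a)–(c).

**Bloch's formula** ([Bl]; normalized as in [Br, §2]). *The formula*
$$\operatorname{reg}\{f,g\}=\operatorname{Re}\int_{E(\mathbb C)}(\log|f|\,d\arg g-\log|g|\,d\arg f)\wedge du$$
*defines a homomorphism $K_2(\mathbb C(E))\to\mathbb R$, and $\operatorname{reg}\{f,g\}=D_E(\beta(f\otimes g))$.*

**Beilinson's theorem** ([Be], [SS1]; see [Br, Theorem 2] with base field $\mathbb Q$). *Let $E/\mathbb Q$ be modular, with proper regular model $\mathcal E/\mathbb Z$. There is $\gamma\in K_2(\mathcal E)$ with $L(E,2)\in\mathbb Q^*\cdot\pi\operatorname{reg}\gamma$.*

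### Tame symbols

We use the standard properties of $K_2$ of fields [GS, Ch. 7] and the localization sequence [Q]. The tame symbol at a normalized discrete valuation $w$ is
$$\partial_w\{f,g\}=(-1)^{w(f)w(g)}f^{w(g)}g^{-w(f)}\bmod\mathfrak m_w .$$
It is trivial on the image of $K_2(\mathcal O_w)$. For $\xi$ in $F^*\otimes F^*$ or in $K_2(F)$, put
$$\partial\xi=\sum_{x\in J}\partial_x\xi\otimes[x],\qquad \bar\partial\xi=\sum_{x\in J}\partial_x\xi\otimes x\in k^*\otimes J .$$
Weil reciprocity says that $\partial\xi\in k^*\otimes I$. For a constant $c$ we have $\partial\{c,f\}=c\otimes(f)$.

Fix a uniformizer $t$ at $0$. Let $\tilde f(x)\in k^*$ be the leading coefficient of $f$ at $x$ with respect to the uniformizer $y\mapsto t(y-x)$. Then
$$\partial_x\{f,g\}=\pm\,\tilde f(x)^{\operatorname{ord}_xg}\,\tilde g(x)^{-\operatorname{ord}_xf}.$$

### Local heights

The local height $\lambda=\lambda_v$ is even, and it is a Néron function of the divisor $[0]$ [La, Ch. 11, §1]. Thus $\lambda-v\circ t$ has a finite limit at $0$, which we denote by $\lambda(0)$. Moreover, if $(f)=\sum m_a[a]$, there is a constant $c_f$ such that
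$$\sum_a m_a\lambda(x-a)=v(\tilde f(x))+c_f. \tag{1}$$
For $x$ outside the support of $(f)$, this is the defining property of Néron functions. Taking limits gives it for every $x\in J$.

### Group rings

For an abelian group $A$, let $I_{\mathbb Q}$ be the augmentation ideal of $\mathbb Q[A]$. Let $\mathfrak m$ be the ideal of $S=\operatorname{Sym}(A\otimes\mathbb Q)$ generated by $A$. For every $n$ there is a ring isomorphism
$$\mathbb Q[A]/I_{\mathbb Q}^n\cong S/\mathfrak m^n,\qquad[a]\mapsto\exp a, \tag{2}$$
with inverse $a\mapsto\log[a]$.

## 3. Proof of Theorem A

**Lemma 1.** *Let $G$ be a $\mathbb Q$-vector space, $v:k^*\to G$ a homomorphism, and $\lambda:J\to G$ an even function satisfying* (1). *Define $\delta_\lambda:R\to G\otimes J$ by $[a]\mapsto\lambda(a)\otimes a$. Then*
$$\delta_\lambda\circ\beta=-(v\otimes1)\circ\bar\partial .$$

*Proof.* Let $(f)=\sum m_a[a]$ and $(g)=\sum n_b[b]$. By (1) and evenness,
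$$\sum_{a,b}m_an_b\,\lambda(a-b)\otimes(a-b)=\sum_a m_a\bigl(v(\tilde g(a))+c_g\bigr)\otimes a-\sum_b n_b\bigl(v(\tilde f(b))+c_f\bigr)\otimes b .$$
The constants drop out because $\sum m_aa=\sum n_bb=0$. What remains is $-\sum_xv(\partial_x\{f,g\})\otimes x$. ∎

Now take $k=\overline{\mathbb Q}$. Let $\gamma$ be Beilinson's class, and write its image in $K_2(\mathbb Q(E))$ as $\sum\{f_i,g_i\}$. Put
$$\xi=\sum f_i\otimes g_i,\qquad P=\beta\xi .$$
The divisor $P$ is $\mathbb Q$-rational, and Bloch's formula gives $L(E,2)\in\mathbb Q^*\cdot\pi D_E(P)$.

Let $w$ be any discrete valuation of $\mathbb Q(E)$. Since $\mathcal E$ is proper, its generic point extends to a morphism $\operatorname{Spec}\mathcal O_w\to\mathcal E$. So $\sum\{f_i,g_i\}$ comes from $K_2(\mathcal O_w)$, and
$$\partial_w\xi=1. \tag{3}$$

**Condition (a).** We have $P\in I^4$, and the fourth differences of the cubic map $a\mapsto a^3$ vanish.

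**Condition (b).** Equation (3) at the closed points of $E$ gives $\bar\partial\xi=0$. Apply Lemma 1 with $\lambda=\lambda_v$.

**Condition (c).** Scale the $p$-adic valuation so that $v(q_p)=1$. Under the Tate uniformization, each $f\in\mathbb Q(E)^*$ is a quotient of Laurent series over $\mathbb Q_p$ that converge on all of $\overline{\mathbb Q}_p^{\,*}$. For $r\in\mathbb R$, consider the Gauss valuation
$$w_r\Bigl(\sum c_jz^j\Bigr)=\min_j\,\bigl(v(c_j)+jr\bigr),$$
extended to quotients, and put $\varphi_f(r)=w_r(f)$.

The function $\varphi_f$ is continuous and piecewise linear. It has period 1 because $f(q_pz)=f(z)$. By the Newton polygon, its slope drops at $r$ by the number of zeros minus the number of poles of valuation $r$. These properties determine $\varphi_f$ up to a constant. Hence, if $(f)=\sum m_a[a]$,
$$\varphi_f(r)=\text{const}+\tfrac12\sum_a m_a\mathbf B_2(r-s_p(a)).$$
The Fourier series $\mathbf B_n(x)=-n!\sum_{j\ne0}e^{2\pi ijx}/(2\pi ij)^n$ give
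$$\int_0^1\mathbf B_2(r-x)\,\mathbf B_1(r-y)\,dr=-\tfrac13\mathbf B_3(x-y).$$
Since $\mathbf B_2'=2\mathbf B_1$, for $(g)=\sum n_b[b]$ we obtain
$$\int_0^1\varphi_f\,\varphi_g'\,dr=-\tfrac16\sum_{a,b}m_an_b\,\mathbf B_3(s_p(a-b)). \tag{4}$$

Let $r$ be rational and not a corner of any $\varphi_{f_i}$ or $\varphi_{g_i}$. Then $d\cdot w_r$ is a normalized discrete valuation of $\mathbb Q(E)$ for some $d>0$. By (3), for a suitable sign the function
$$h=\pm\prod_i f_i^{\,d\varphi_{g_i}(r)}\,g_i^{-d\varphi_{f_i}(r)}$$
satisfies $w_r(h-1)>0$. By continuity $w_{r'}(h-1)>0$ for $r'$ near $r$, so $\varphi_h$ vanishes near $r$. Its derivative at $r$ is therefore zero:
$$\sum_i\bigl(\varphi_{g_i}\varphi_{f_i}'-\varphi_{f_i}\varphi_{g_i}'\bigr)(r)=0 .$$
By density this holds at every real $r$ other than the corners. Integrating over a period, and then by parts, gives $\sum_i\int_0^1\varphi_{f_i}\varphi_{g_i}'\,dr=0$. By (4), this is condition (c) for $P$.

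This proves Theorem A. ∎

## 4. Proof of Theorem B

The proofs of (a) and (b) above used (3) only at closed points of $E$. They therefore apply to every $\gamma\in K_2(E)$, which proves part 1.

For part 2 we need two classical distribution relations:
$$D_E(a)=2\sum_{2b=a}D_E(b),\qquad\lambda_v(a)=\sum_{2b=a}\lambda_v(b), \tag{5}$$
the second for $a\ne0$. The first follows by summing $D(z^2)=2D(z)+2D(-z)$.

For the second, choose a model $Y^2=\prod_{i=1}^3(X-e_i)$ over $\overline{\mathbb Q}$ with discriminant $16\prod_{i<j}(e_i-e_j)^2=1$. Put $\epsilon_i=(e_i,0)$ and $\lambda=\lambda_v$. The duplication and quasi-parallelogram laws [Si, Ch. VI] give
$$\lambda(2b)=4\lambda(b)+v(2Y(b)),\qquad\lambda(b+\epsilon_i)=\lambda(b)+\lambda(\epsilon_i)+\tfrac12v(X(b)-e_i).$$
Taking $b=\epsilon_{i+1}$ in the second law and summing cyclically gives $\sum\lambda(\epsilon_i)=v(2)$. For $2b\ne0$, summing that law over $i$ now gives
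$$\lambda(b)+\sum_i\lambda(b+\epsilon_i)=4\lambda(b)+v(2Y(b))=\lambda(2b).$$

**Step 1: move $P$ into $I^4$.** Let $P=\sum n_a[a]$ be $\mathbb Q$-rational and satisfy (a) and (b). Call $\sum n_aa^j\in\operatorname{Sym}^j(J\otimes\mathbb Q)$ its $j$-th moment. Put
$$a_0=\sum n_aa\in E(\mathbb Q),\qquad\rho=[a_0]-2\sum_{2b=a_0}[b].$$
Each of the four points $b$ equals $a_0/2$ in $J\otimes\mathbb Q$. So $\rho$ has first moment $-3a_0$ and third moment $0$. By (5), it is killed by $D_E$ and by every $\delta_{\lambda_v}$.

Consequently the $\mathbb Q$-rational divisor
$$P'=(3P+\rho)-\overline{(3P+\rho)}$$
satisfies (b) and $D_E(P')=6D_E(P)$, and its moments of degrees $0,1,2,3$ vanish. By (2), $nP'\in I^4$ for some $n\ge1$. Write $nP'=\beta\xi$.

**Step 2: remove the tame symbols.** By Lemma 1, $(v\otimes1)\bar\partial\xi=0$ for every $v$. After multiplying $\xi$ and $n$ by a positive integer, we can write $\bar\partial\xi=\sum c_j\otimes a_j$ with the $a_j$ linearly independent in $J\otimes\mathbb Q$. Then $v(c_j)=0$ for every $v$, so each $c_j$ is a root of unity by Kronecker's theorem. Multiplying again, we may assume $\bar\partial\xi=0$.

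Now $\partial\xi$ lies in the image of $k^*\otimes I^2$. Subtracting from $\xi$ suitable terms $c\otimes f$ with $c$ constant, we get $\partial\xi=0$ without changing $\beta\xi$.

**Step 3: descend to $\mathbb Q$.** The functions occurring in $\xi$ are defined over a Galois number field $L$. By localization, the symbol of $\xi$ lifts to $K_2(E_L)$. Let $\gamma\in K_2(E)$ be the transfer of a lift. Its image in $K_2(L(E))$ is the sum of the Galois conjugates of $\xi$. Since $P'$ is Galois invariant, Bloch's formula gives
$$\operatorname{reg}\gamma=[L:\mathbb Q]\,D_E(nP')=6n[L:\mathbb Q]\,D_E(P).$$
Dividing $\gamma$ by $6n[L:\mathbb Q]$ proves part 2. ∎

## 5. Proof of Theorem C

Here $k$ is any algebraically closed field. For a finite extension $L/K$, we write $N$ for the norm and for the transfer $K_2(L)\to K_2(K)$. The transfer is transitive and satisfies the projection formula $N\{x,y\}=\{x,Ny\}$ for $x\in K^*$. If $L/K$ is Galois, then $N\sigma=N$ for each automorphism $\sigma$, and $N\xi$ restricts to $\sum_\sigma\sigma\xi$.

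### The isomorphism

**Lemma 2.** *Every reflection $x\mapsto a-x$ acts on $M$ by $-1$. Every translation acts trivially.*

*Proof.* A reflection $\sigma$ is conjugate by a translation to $x\mapsto-x$, so its fixed field is a rational function field $k(X)$. Since $k$ is algebraically closed, Milnor's exact sequence shows that $K_2(k(X))$ is generated by symbols with a constant entry. Hence $\xi+\sigma\xi$, which is the restriction of $N\xi$, lies in $C$. A translation is a product of two reflections. ∎

**Lemma 3.** *For any abelian group $A$, the involution $[a]\mapsto[-a]$, applied to both factors, acts trivially on the kernel of multiplication*
$$I_{\mathbb Q}^2\otimes_{\mathbb Q[A]}I_{\mathbb Q}^2\longrightarrow\mathbb Q[A].$$

*Proof.* An element of the kernel involves finitely many elements of $A$, so we may assume $A$ finitely generated. The kernel is killed by $I_{\mathbb Q}^2$, because
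$$r\sum x_i\otimes y_i=r\otimes\sum x_iy_i\qquad(r\in I_{\mathbb Q}^2).$$
Completion is flat, so the kernel is unchanged when $\mathbb Q[A]$ is replaced by its $I_{\mathbb Q}$-adic completion. The same holds for the polynomial ring $S$ and the ideal $\mathfrak m$. By (2) the two completions are isomorphic, and the involution becomes the change of sign of all variables.

It therefore suffices to treat the graded map $\mathfrak m^2\otimes_S\mathfrak m^2\to S$. Its source is spanned by tensors $\mu\otimes\mu'$ of monomials of degree at least 2. A variable may be moved across the tensor sign whenever the factor it leaves has degree at least 3.

In total degree at least 5, such a tensor depends only on the product $\mu\mu'$. Indeed, first move variables until $\deg\mu=2$. Then any variable of $\mu'$ can be exchanged with any variable of $\mu$, by moving the former to the left and then the latter to the right.

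So the kernel lies in degree 4, where the involution acts by $(-1)^4=1$. ∎

The next lemma is a known property of $K_2$ of function fields of curves [BT], [Su]. We give an elementary proof by the norm method of Bass and Tate. It is not needed for the version of Theorem C tensored with $\mathbb Q$.

**Lemma 4.** *$M$ is a $\mathbb Q$-vector space.*

*Proof.* Fix a prime $\ell$. Given $f,g\in F^*$, choose a finite extension $L/F$ and $\alpha,y\in L^*$ with $\alpha^\ell=f$ and $Ny=g$. Such a $y$ exists in every $L$, because $F$ is a $C_1$ field by Tsen's theorem. Put
$$\psi(f,g)=N\{\alpha,y\}\in M .$$

This is independent of the choices. By transitivity and the projection formula we may take $L=F(\alpha)$. Replacing $\alpha$ by $\zeta\alpha$, with $\zeta^\ell=1$, adds $\{\zeta,g\}\in C$. If $L/F$ is trivial or purely inseparable, $y$ is unique. Otherwise $L/F$ is cyclic, with generator $\sigma$. By Hilbert 90, $y$ is then unique up to a factor $\sigma h/h$, and in $M$ we have
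$$N\{\alpha,\sigma h\}=N\{\sigma^{-1}\alpha,h\}=N\{\alpha,h\}.$$

Using a common field $L$ shows that $\psi$ is bimultiplicative. It vanishes when $f$ or $g$ is constant, since $\alpha$ or $y$ may then be taken constant.

It also vanishes when $g=1-f$. If $\alpha\notin F$, take $L=F(\alpha)$ and $y=1-\alpha$. If $\alpha\in F$, then in $M$
$$\{\alpha,1-\alpha^\ell\}=\sum_\zeta\{\alpha,1-\zeta\alpha\}=\sum_\zeta\{\zeta\alpha,1-\zeta\alpha\}=0,$$
where $\zeta$ runs over the roots of $X^\ell-1$ with multiplicity.

So $\psi$ defines an endomorphism of $M$. Since $\ell\psi(f,g)=N\{f,y\}=\{f,g\}$, it is inverse to multiplication by $\ell$. ∎

Now define
$$\Phi:I^2\otimes_{\mathbb Z}I^2\to M,\qquad(f)\otimes\overline{(g)}\mapsto\{f,g\}.$$
Lemma 2 says that
$$\Phi([a]x\otimes[-a]y)=\Phi(x\otimes y),\qquad\Phi(\bar x\otimes\bar y)=-\Phi(x\otimes y).$$
By the first identity and Lemma 4, $\Phi$ factors through $I_{\mathbb Q}^2\otimes_{\mathbb Q[J]}I_{\mathbb Q}^2$. If $\xi$ is in the kernel of multiplication, Lemma 3 and the second identity give
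$$\Phi(\xi)=\Phi(\bar\xi)=-\Phi(\xi),$$
so $\Phi(\xi)=0$.

Thus $\Phi$ induces a map $I^4\to M$ sending $\beta(f\otimes g)$ to $\{f,g\}$. It kills the defining relations of $B_3^*(E)$, and so gives an inverse to $\beta:M\to B_3^*(E)$.

### The exact sequence

By the Gersten resolution [Q], the map $\partial:K_2(F)\to k^*\otimes I$ has kernel $H^0(E,\mathcal K_2)$ and cokernel $\ker(H^1(E,\mathcal K_2)\to k^*)$. Since $I$ is a free abelian group, there is an exact sequence
$$0\to\operatorname{Tor}(k^*,J)\to k^*\otimes I^2\to k^*\otimes I\to k^*\otimes J\to0 . \tag{6}$$
The image of $k^*\otimes I^2$ is $\partial C$. The snake lemma, applied to $C\subset K_2(F)$ and $\partial C\subset k^*\otimes I$, gives the exact sequence
$$0\to\ker(\partial|_C)\to H^0(E,\mathcal K_2)\to M\xrightarrow{\ \bar\partial\ }k^*\otimes J\to\ker\bigl(H^1(E,\mathcal K_2)\to k^*\bigr)\to0 .$$
It remains to identify $\ker(\partial|_C)/K_2(k)$ with $\operatorname{Tor}(k^*,J)$. By (6), this follows from the next lemma. The lemma is taken for granted in [GL] and follows from [Su, §3]. We include the argument for completeness.

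**Lemma 5.** *The surjection $k^*\otimes I^2\to C/K_2(k)$, $c\otimes(f)\mapsto\{c,f\}$, is injective.*

*Proof.* By (6) its kernel is torsion. Suppose the kernel contains an element of prime order $\ell$. Since $I^2$ is free, this element has the form $\zeta\otimes(f)$ with $\zeta$ of order $\ell$. In particular $\ell\ne\operatorname{char}k$. The symbol $\{\zeta,f\}$ lies in $K_2(k)$, so it equals its specialization $\{\zeta,\tilde f(0)\}$. This is zero because $k^*$ is divisible.

Choose a finitely generated field $k_0\subset k$ over which $E$, $\zeta$, $f$ and the relation $\{\zeta,f\}=0$ are defined. Put $F_0=k_0(E)$. Tate's symbol $K_2(F_0)\to H^2(F_0,\mathbb Z_\ell(2))$ sends $\{\zeta,f\}$, up to sign, to the Bockstein of $\zeta\otimes f\in H^1(F_0,\mu_\ell^{\otimes2})$ [Ta, §3]. So $\zeta\otimes f$ lifts to $H^1(F_0,\mathbb Z_\ell(2))$. The restriction of this lift to $F$ is invariant under $\operatorname{Aut}(k/k_0)$.

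Kummer theory gives an exact sequence
$$0\to T_\ell E(1)\to H^1(F,\mathbb Z_\ell(2))\to\prod_{x\in J}\mathbb Z_\ell(1).$$
The right term has no nonzero invariants, because each field $k_0(x)$ contains only finitely many roots of unity. The left term has none either. Indeed, by Hasse's theorem, Frobenius at a good specialization to a field with $m$ elements has eigenvalues of absolute value $m^{3/2}$ on $T_\ell E(1)$.

The restricted lift is therefore zero. Hence $f\in F^{*\ell}$ and $\zeta\otimes(f)=0$, a contradiction. ∎

This proves Theorem C. ∎

## 6. Three comparisons with [GL]

**The differential.** In [GL] the map $B_3^*(E)\to k^*\otimes J$ is $\delta_\lambda$ for
$$\lambda(a)=-\tfrac12\langle[a]-[0],[a]-[0]\rangle\in B_2(E)\otimes\mathbb Q,$$
where $\langle\ ,\ \rangle$ is the Deligne pairing. Modulo torsion, this pairing is symmetric, bilinear and translation invariant. For a suitable $t$ it satisfies $\langle(f),\sum n_x[x]\rangle=\prod\tilde f(x)^{n_x}$. Hence
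$$\lambda(x-a)=\lambda(x)+\lambda(a)+\langle[x]-[0],[a]-[0]\rangle,$$
which gives (1). Since $k^*\otimes J$ is a $\mathbb Q$-vector space, Lemma 1 shows that their differential agrees with ours up to sign.

**The conditional corollary.** The divisor $\rho$ of §4 satisfies (c), because $\mathbf B_3(2x)=4\mathbf B_3(x)+4\mathbf B_3(x+\frac12)$. So if $P$ satisfies (c), then so does $P'$. The boundary formula of [SS2] then shows that the class constructed in §4 is integral. This recovers [GL, Corollary 1.3], which assumes part of the Bloch–Beilinson conjecture. Only this remark uses [SS2].

**Torsion.** Proposition 3.13 of the arXiv version of [GL] asserts that $\operatorname{Sym}^n_{\mathbb Z[A]}I\to I^n$ is injective for every abelian group $A$, where $I$ is the augmentation ideal. This can fail when $A$ has torsion.

Let $A=(\mathbb Z/3)^2$ with basis $a,b$, and put $x=[a]-[-a]$ and $y=[b]-[-b]$. Then $x^3=-3x$ and $y^3=-3y$, so $x^3y=xy^3$. But $x\circ x\circ x\circ y-x\circ y\circ y\circ y$ has nonzero image $a^3b-ab^3$ in $\operatorname{Sym}^4A$. Our proof avoids this difficulty, since Lemma 4 lets us use rational coefficients with no loss.

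## References

* **[BT]** H. Bass, J. Tate, *The Milnor ring of a global field*, in Lecture Notes in Math. 342, Springer, 1973.
* **[Be]** A. Beilinson, *Higher regulators of modular curves*, Contemp. Math. 55 (1986), 1–34.
* **[Bl]** S. Bloch, *Higher regulators, algebraic K-theory, and zeta functions of elliptic curves*, CRM Monograph Series 11, AMS, 2000.
* **[BG]** S. Bloch, D. Grayson, *$K_2$ and L-functions of elliptic curves: computer calculations*, Contemp. Math. 55 (1986), 79–88.
* **[Bo]** V. Bolbachan, *On functional equations for the elliptic dilogarithm*, arXiv:1906.05068.
* **[Br]** F. Brunault, *On Zagier's conjecture for base extensions of elliptic curves*, arXiv:1204.0374.
* **[GS]** P. Gille, T. Szamuely, *Central simple algebras and Galois cohomology*, Cambridge University Press, 2006.
* **[GL]** A. Goncharov, A. Levin, *Zagier's conjecture on L(E,2)*, Invent. Math. 132 (1998), 393–432. Numbering follows arXiv:alg-geom/9508008.
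* **[La]** S. Lang, *Fundamentals of Diophantine geometry*, Springer, 1983.
* **[Q]** D. Quillen, *Higher algebraic K-theory I*, in Lecture Notes in Math. 341, Springer, 1973.
* **[RS]** K. Rolshausen, N. Schappacher, *On the second K-group of an elliptic curve*, J. reine angew. Math. 495 (1998), 61–77.
* **[SS1]** N. Schappacher, A. Scholl, *Beilinson's theorem on modular curves*, in *Beilinson's conjectures on special values of L-functions*, Academic Press, 1988.
* **[SS2]** N. Schappacher, A. Scholl, *The boundary of the Eisenstein symbol*, Math. Ann. 290 (1991), 303–321.
* **[Si]** J. Silverman, *Advanced topics in the arithmetic of elliptic curves*, Springer, 1994.
* **[Su]** A. Suslin, *Torsion in $K_2$ of fields*, K-Theory 1 (1987), 5–29.
* **[Ta]** J. Tate, *Relations between $K_2$ and Galois cohomology*, Invent. Math. 36 (1976), 257–274.
* **[W]** J. Wildeshaus, *On an elliptic analogue of Zagier's conjecture*, Duke Math. J. 87 (1997), 355–407.
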